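\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\sech}{\mathop{\mathrm{sech}}\nolimits}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[No border is reflectionless]{A KdV soliton never crosses a dissipative and dispersive border without reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A KdV soliton meets a finite-width barrier with variable dispersion and dissipation. Samokhin's computations suggested that the reflected wave may be absent, and his estimate of the refraction coefficient ignores this wave. We prove that it is never absent. The result holds for every smooth barrier and every amplitude, with no small parameter and no assumption on the passed wave. The proof shows that a reflectionless passage would force the equation to pass the Painlev\'e test at the edge of the barrier. For solutions of bounded energy norm the reflected wave has negative mass, which corrects the mass balance behind the refraction estimate. An exact soliton in a periodic medium shows that the finite width matters.
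\vspace{1mm}

\noindent\textbf{Keywords:} KdV--Burgers, layered media, soliton, bi-soliton, reflection, refraction, Painlev\'e test.

\noindent\textbf{MSC[2010]:} 35Q53, 37K40, 35B40.
\end{abstract}

\maketitle

\section{Introduction}

Solitons of the KdV equation in inhomogeneous media have been studied by formal perturbation theory \cite{KN}, numerically \cite{S1,S2}, and rigorously for slowly varying media \cite{M1,M2,M3}. This paper answers a question raised by \cite{S1}: can a soliton cross a barrier and leave no reflected wave?

The equation is
\begin{equation}\label{eq}
u_t=2uu_x+g(x)u_{xx}+f(x)u_{xxx}.
\end{equation}
We call $(f,g)$ a \emph{barrier} if $f>0$ and $g$ are real $C^\infty$ functions, and $f'$, $g$ have compact supports and are not both zero. This includes the two combinations $g=f'$ and $g=0$ of \cite{S1}. Let $[0,L]$ be the smallest interval containing the supports. Then $f=\gamma_-$ for $x\le0$ and $f=\gamma_+$ for $x\ge L$. The incident soliton moves to the left:
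\[
Q=6\gamma_+a^2\sech^2\bigl(a(x-x_*)+\tfrac12\sigma t\bigr),\qquad \sigma=8\gamma_+a^3,\quad a>0 .
\]

A \emph{solution} is a real smooth function of $t$ with values in the Schwartz space. We consider two ways of sending the soliton in.
\begin{enumerate}
\item[(I)] The problem of \cite{S1}: $u$ is defined for $t\ge0$, $u(x,0)=Q(x,0)$, and $x_*>0$.
\item[(II)] The scattering problem: $u$ is defined for all $t$, and $\|u-Q\|_{H^5}=O(e^{\varepsilon t})$ as $t\to-\infty$ for some $\varepsilon\in(0,\sigma)$.
\end{enumerate}

In \cite{S1} the passed wave is observed to be a soliton or a bi-soliton, sometimes with no visible reflection. For $g=f'\ge0$ and $k=\gamma_-/\gamma_+\in[\frac14,1]$, ignoring the reflected wave leads there to the bound
\begin{equation}\label{old}
R>\frac{2k+1+\sqrt{12k-3}}{6k}
\end{equation}
for the refraction coefficient $R$, the ratio of the leading passed amplitude to the incident one. Our main result is that the reflected wave is always present.

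\begin{theorem}\label{main}
Let $(f,g)$ be any barrier and $u$ a solution of type \textup{(I)} or \textup{(II)}. Then for every $v>0$
\begin{equation}\label{refl}
\liminf_{t\to+\infty}\int_{vt}^{\infty}u^2(x,t)\,dx>0 .
\end{equation}
In particular, $u$ does not approach in $L^2$ a soliton, a bi-soliton, or any finite sum of solitons.
\end{theorem}

The closest rigorous results we know are due to Mu\~noz \cite{M1,M2,M3}. They concern $u_t+(u_{xx}-\lambda u+b(\epsilon x)u^m)_x=0$ with $b$ strictly increasing and $\epsilon$ small. He constructs an incoming solution that converges to the soliton exponentially, as in (II), and proves that it does not end as one pure soliton. In \cite{M3} he bounds the defect from below, but this bound does not distinguish radiation from additional small solitons. Theorem \ref{main} needs neither slowness nor monotonicity, and it allows any passed wave. For inelastic collisions in a homogeneous medium see \cite{MM}. Point defects of a different kind can transmit KdV solitons exactly \cite{CZ}.

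The proof is by contradiction: \emph{in Sections \ref{right}--\ref{edge} we assume that \eqref{refl} fails for some $v>0$.} We show that $u$ then equals $Q$ on the right of the barrier and is meromorphic on the left. In complex time its pole travels through the layer. We follow the pole near $x=0$ and find that the barrier must vanish there.

Several tools are borrowed. They are the spectral analysis in $t$ of \cite{Fo}, a comparison of derivatives as in \cite{FM}, the Cauchy--Kovalevskaya argument of \cite{W}, and the Painlev\'e test \cite{WTC,J}. The absorption of a quadratic error by interpolation is in the spirit of \cite{SU}. Complex singularities were used to exclude breathers in \cite{De}.

We also use the unique continuation theorem of Saut and Scheurer \cite{SS}. Suppose a smooth solution of $w_t=w_{xxx}+r_2w_{xx}+r_1w_x+r_0w$, with locally bounded coefficients in an open rectangle $I\times J$, vanishes on $I'\times J$ for an open interval $I'\subset I$. Then it vanishes on $I\times J$. In the variable $\int f^{-1/3}dx$ this applies to the difference of two solutions of \eqref{eq}.

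The substitution $u(x,t)=\gamma\tilde u(x,\gamma t)$ divides $f$ and $g$ by $\gamma$. We use it to make $\gamma_+=1$ in Section \ref{right}, and $\gamma_-=1$ in Sections \ref{left} and \ref{edge}. We write $q=-u/3$.

\section{The right half-space}\label{right}

\subsection{The Marchenko function}

Let $q$ be a real Schwartz potential. Denote by $r(\xi)$ the right reflection coefficient of $-\partial_x^2+q$, by $-\kappa_j^2$ its eigenvalues ($\kappa_1>\kappa_2>\dots>0$), and by $c_j>0$ the right norming constants. Put
\[
\Omega(x)=\frac1{2\pi}\int r(\xi)e^{2i\xi x}d\xi+\sum_jc_je^{-2\kappa_jx}.
\]
We use three classical facts \cite{DT,Ma,ZF}.
\begin{enumerate}
\item[(a)] $|r|\le1$, and $\int q^2dx=\frac{16}3\sum\kappa_j^3-\frac4\pi\int\xi^2\log(1-|r|^2)\,d\xi$.
\item[(b)] The restrictions of $q$ and $\Omega$ to a half-line $[\ell,\infty)$ determine each other. The map $q\mapsto\Omega$ is locally Lipschitz from $L^1((1+|x|)dx)$ to $L^\infty$ on this half-line. (It amounts to solving two Volterra equations: the one for the transformation kernel, and the Marchenko equation on the diagonal.)
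\item[(c)] If $q_t=q_{xxx}-6qq_x$ on the whole line, then $\Omega_t=\Omega_{xxx}$.
\end{enumerate}

For our solution, $\Omega_t=\Omega_{xxx}$ holds on $x\ge L$. Indeed, fix $t_1$ and let $\tilde q$ solve the equation in (c) with $\tilde q(t_1)=q(t_1)$. On $[L,\infty)$ we have $q-\tilde q=O((t-t_1)^2)$ in the norm of (b). So the two Marchenko functions have the same time derivative there at $t_1$.

Take $0\le\eta\in C_c^\infty(0,1)$ with integral $1$, and put
\[
H(x,t)=\int\Omega(x+s,t)\eta(s)\,ds .
\]
Let $\chi_0$ increase smoothly from $0$ on $x\le0$ to $1$ on $x\ge1$. For $\ell\ge L$ and $x\ge\ell+1$ we may compute $H$ from the scattering data of $\chi_0(x-\ell)q$. This gives
\[
H=A+B,\qquad B=\sum b_je^{-2\kappa_jx},\quad b_j>0,
\]
where $A$ comes from the reflection coefficient. By (a), all derivatives of $A$ are bounded uniformly in $\ell$ and $t$, and for $m\ge1$
\begin{equation}\label{A}
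\|\partial_x^mA\|_{L^2}+\|\partial_x^mA\|_{L^\infty}\le C_m\|\xi r\|_{L^2}\le C_m'\|u\|_{L^2(\ell,\infty)} .
\end{equation}
Since $B_{xxx}\le0$, we have $H_t\le C$ on $x\ge L+1$. Hence $0\le B\le C(1+t)$ for $t\ge0$ and $x\ge\ell+1$. As the $b_j$ are positive,
\begin{equation}\label{B}
|\partial_x^mB(x,t)|\le C_m(1+t)(x-\ell-1)^{-m}.
\end{equation}

\subsection{No reflection means no trace}

\begin{proposition}\label{exact}
$u=Q$ for $x\ge x_0:=L+2$.
\end{proposition}

\begin{proof}
Put $G=\partial_x^K(\partial_x+2a)^KH$ with $K\ge2$. Then $G_t=G_{xxx}$, and $|\partial_x^mG|\le C_m(1+t)$ for $x\ge x_0$, $t\ge0$. Taking $\ell=vt$ in \eqref{A} and \eqref{B} gives
\begin{equation}\label{G}
\|G\|_{L^2(2vt,\infty)}\le C\|u\|_{L^2(vt,\infty)}+O(t^{-1/2}).
\end{equation}

\emph{Negative times.} In case (I), $H(x,0)$ is a multiple of $e^{-2ax}$. So $G(x,0)=0$, and we set $G=0$ for $t<0$.

In case (II), take $\ell=L$ and $t\le0$. The truncated potential is within $O(e^{\varepsilon t})$ of $-Q/3$ in $L^2\cap L^\infty$. Thus $\kappa_1=a+O(e^{\varepsilon t})$, and (a) gives
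\[
\|\xi r\|_{L^2}^2+\sum_{j\ge2}\kappa_j^3=O(e^{\varepsilon t}).
\]
So $\kappa_j(\kappa_j-a)=O(e^{\varepsilon t/3})$ for all $j$. For every $K\ge1$ it follows that
\begin{equation}\label{past}
|\partial_x^{m+K}(\partial_x+2a)^KH|\le C_{m,K}\bigl(e^{\varepsilon t/2}+e^{K\varepsilon t/3}(1+|H|)\bigr).
\end{equation}
The $\kappa_j$ are bounded, so $|H_t|\le C(1+|H|)$ and $|H|\le Ce^{C|t|}$. Fix $K$ so large that $|\partial_x^mG|\le C_me^{\varepsilon t/2}$ for $t\le0$.

\emph{The Laplace transform.} In both cases $\hat G(x,s)=\int e^{-st}G\,dt$ is holomorphic in the strip $0<\Re s<\varepsilon/2$. It is bounded in $x\ge x_0$ and solves $\hat G_{xxx}=s\hat G$. With $\zeta(s)=e^{2\pi i/3}s^{1/3}$, and since $G$ is real,
\[
\hat G=\alpha(s)e^{\zeta(s)(x-x_0)}+\overline{\alpha(\bar s)}\,e^{\overline{\zeta(\bar s)}(x-x_0)} .
\]
Hence $E(s):=(\hat G_{xx}+\zeta\hat G_x+\zeta^2\hat G)(x_0,s)$ equals $3\zeta^2\alpha(s)$.

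For $h\in C_c^\infty(v^{3/2},\infty)$ consider the wave packet
\[
\varphi=\int h(\nu)\,e^{-i\nu^{1/3}(x-x_0)+i\nu t}\,d\nu,\qquad \varphi_t=\varphi_{xxx}.
\]
Integration by parts gives
\[
\frac d{dt}\int_{x_0}^\infty G\varphi\,dx=-(G_{xx}\varphi-G_x\varphi_x+G\varphi_{xx})\big|_{x=x_0}.
\]
Since $\zeta(-i\nu)=i\nu^{1/3}$, we obtain
\[
\lim_{t\to+\infty}\int_{x_0}^\infty G\varphi\,dx=-\lim_{\delta\downarrow0}\int E(\delta-i\nu)h(\nu)\,d\nu .
\]
The group velocities $3\nu^{2/3}$ exceed $3v$. So $\varphi$ is smaller than any power of $1/t$ on $[x_0,2vt]$, while its $L^2$ norm is constant. By \eqref{G} and the failure of \eqref{refl}, the limit is zero.

Thus the holomorphic function $E$, which has tempered growth at the imaginary axis, has zero distributional boundary value on a half-line. Therefore $E=0$, $\alpha=0$ and $G=0$.

\emph{The soliton.} As $H\to0$ for $x\to+\infty$, we get $H=P(x,t)e^{-2ax-\sigma t}$ with $P$ polynomial in $x$. The equation $P_t=((\partial_x-2a)^3+8a^3)P$ lowers the degree, so $P$ is also polynomial in $t$.

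In case (I), $P$ is constant because $P(\cdot,0)$ is. In case (II), \eqref{past} with $K=1$ shows that the polynomial $(\partial_x-2a)P_x$ tends to $0$ as $t\to-\infty$. It therefore vanishes, and again $P$ is constant.

Letting $\eta$ tend to the delta function, we find $\Omega=c\,e^{-2ax-\sigma t}$ on $x\ge x_0$. By (b), $u$ is there the one-soliton solution with norming constant $c$. Condition (I) or (II) identifies it with $Q$.
\end{proof}

\section{The layer; some \textsl{a priori} estimates}\label{layer}

\subsection{A series with positive coefficients}

For $x\ge L$ and large $t$ we have $Q(x,t)=-U(x,t+i\pi/\sigma)$, where
\begin{equation}\label{series}
U=\sum_{n\ge1}U_n(x)e^{-n\sigma t},\qquad U_n=24\gamma_+a^2n\,e^{-2an(x-x_*)}\quad(x\ge L).
\end{equation}
We continue the coefficients $U_n$ to the left so that, formally,
\begin{equation}\label{U}
U_t=fU_{xxx}+gU_{xx}-2UU_x .
\end{equation}
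With $\mu=\exp\int_L^xg/f$ this is the triangular system
\begin{equation}\label{sys}
\begin{gathered}
-U_n'=V_n,\qquad -V_n'=\mu^{-1}W_n,\\
-W_n'=\frac\mu f\Bigl(n\sigma U_n+2\sum_{0<j<n}U_jV_{n-j}\Bigr).
\end{gathered}
\end{equation}
All its coefficients are positive. So all components of $Y_n=(U_n,V_n,W_n)$ are positive for $x\le L$.

Below, $\asymp$ means two-sided bounds with constants independent of $n$ and of $x\in[-1,L]$.

\begin{lemma}\label{apriori}
The abscissa of convergence $\tau(x)$ of \eqref{series} is finite, and $\tau(x)-\tau(x')\asymp x'-x$ for $x<x'$. Moreover,
\begin{gather}
|\partial_x^jU|\le C(\Re t-\tau(x))^{-2-j}\qquad(\Re t>\tau(x),\ 0\le j\le3),\label{up}\\
U\ge c(t-\tau(x))^{-2}-1\qquad(t>\tau(x)).\label{low}
\end{gather}
\end{lemma}

\begin{proof}
Write \eqref{sys} as $-Y'=\Phi(x,Y)$, and let $NY=(n\sigma Y_n)_{n\ge1}$. For $Y\ge0$ we have, componentwise, $\Phi_Y\ge0$ and $|\Phi_x|\le\Lambda\Phi$ with a constant $\Lambda$. By homogeneity, $\Phi_YNY=N\Phi$. So for any function $\lambda(x)$ the vector $J=\lambda\Phi-NY$ satisfies
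\[
-J'=\Phi_YJ-\lambda'\Phi-\lambda\Phi_x .
\]
Choose $\lambda=\frac\sigma{2a}e^{\pm\Lambda(L-x)}$. Then $J(L)=0$ and the source term has the sign $\pm$. Hence $\pm J\ge0$ for $x\le L$, that is,
\[
-Y_n'\asymp nY_n\quad\text{componentwise}.
\]
The claims about $\tau$ follow. Also $V_n\asymp nU_n$ and $W_n\asymp n^2U_n$, so the last equation of \eqref{sys} gives
\begin{equation}\label{coef}
n^2U_n\asymp U_n+\sum_{0<j<n}U_jU_{n-j}.
\end{equation}

For real $t>\tau$ this means $U_{tt}\asymp U+U^2$. Multiplying by $U_t$ and integrating from $+\infty$, we get $U_t^2\asymp U^2+U^3$. Hence $(U^{-1/2})_t\ge c$, and $U\le C(t-\tau)^{-2}$. Since $U_n>0$ and $|U_n^{(j)}|\le Cn^jU_n$, this yields \eqref{up}.

Now fix $t>\tau$, and put $w(s)=U(x,t-s)$ and $b^2=1+w(0)$. The Taylor coefficients of $w$ are positive, and its radius of convergence is exactly $t-\tau$. By \eqref{coef}, the coefficients of $w''$ are at most those of $C(w+w^2)$. Also $w'(0)\le Cb^3$. By induction, $w$ is majorized by $b^2(1-C'bs)^{-2}$ for a large constant $C'$. Thus $t-\tau\ge1/(C'b)$, which is \eqref{low}.
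\end{proof}

\subsection{The solution in the layer}

The function $-U(x,t+i\pi/\sigma)$ is a real solution of \eqref{eq} for $x>-1$ and $t>\tau(-1)$. It equals $Q$ for $x\ge L$. By Proposition \ref{exact} and unique continuation,
\begin{equation}\label{uU}
u(x,t)=-U(x,t+i\pi/\sigma)\qquad\text{for }x\ge-1\text{ and large }t .
\end{equation}

\section{The left half-space}\label{left}

\begin{proposition}\label{mero}
There is an entire function $\Theta(x,t)$, with $\Theta(0,\cdot)\not\equiv0$, such that $u=6\partial_x^2\log\Theta$ for $-1\le x\le0$ and large $t$.
\end{proposition}

\begin{proof}
On $x\le0$ the following equations for $\Psi=(\psi,\psi_x)$ are compatible:
\begin{equation}\label{lax}
\begin{gathered}
\psi_{xx}=(\kappa^2+q)\psi,\\
\Psi_t=\begin{pmatrix}q_x&4\kappa^2-2q\\ 4\kappa^4+2q\kappa^2-2q^2+q_{xx}&-q_x\end{pmatrix}\Psi .
\end{gathered}
\end{equation}
Put $\vartheta=\kappa x+4\kappa^3t$, and let $x\in[-1,0]$.

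\emph{Step 1: a solution normalized at $t=+\infty$.} By \eqref{uU}, $q$ is a convergent power series in $z=e^{-\sigma t}$ without constant term. So the $t$-system has a regular singular point at $z=0$, with a Frobenius solution
\[
\Psi_+=e^\vartheta\sum_{n\ge0}z^n\Psi_{(n)}(x,\kappa),\qquad\Psi_{(0)}=(1,\kappa).
\]
The $n$-th step of the recursion has determinant $n\sigma(n\sigma-8\kappa^3)$. Hence $\Psi_+$ is meromorphic in $\kappa\in\mathbb C$, with at most simple poles, all at points where $8\kappa^3\in\sigma\mathbb N$. We extend it to all times by the $t$-system.

It solves the $x$-equation as well. Indeed, the defect in that equation solves the $t$-system and is a series of the same form with zero leading term.

\emph{Step 2: comparison with the Jost solution.} For $\Re\kappa>0$, the Jost solution $\psi_-\sim e^\vartheta$ ($x\to-\infty$) solves both equations \eqref{lax}. For $0<\arg\kappa<\pi/2$,
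\begin{equation}\label{herg}
\Im(\bar\psi_-\partial_x\psi_-)=\Im(\kappa^2)\int_{-\infty}^x|\psi_-|^2dx'>0 .
\end{equation}
So $\partial_x\psi_-/\psi_-$ cannot tend to $-\kappa$.

Let $\pi/6<\arg\kappa<\pi/2$, with $-\kappa$ not a pole. Then $\Re\kappa^3<0$. Every solution of the $t$-system that is not proportional to $\Psi_+(\kappa)$ is dominated by $\Psi_+(-\kappa)$ as $t\to+\infty$, and has $\psi_x/\psi\to-\kappa$. Hence $\Psi_-$ is proportional to $\Psi_+$. By analytic continuation this holds throughout $\Re\kappa>0$.

\emph{Step 3: a solution normalized in the past.} We construct a solution $\Psi_0$ of the $t$-system that is holomorphic in a connected domain containing all large $\kappa$ with $\Re\kappa^3\ge0$, and is proportional to $\Psi_+$.

In case (I), $q(x,0)=\sum_{n\ge1}q_ne^{2anx}$ on $x\le0$, with $\sum|q_n|<\infty$ because $x_*>0$. So $\psi_-(x,0)=e^{\kappa x}\sum_{n\ge0}m_ne^{2anx}$, where
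\[
m_0=1,\qquad 4an(an+\kappa)m_n=\sum_{j=1}^nq_jm_{n-j}.
\]
This continues $\Psi_-$ to $|\arg\kappa|<\pi$, and we call the continuation $\Psi_0$. For large $\kappa$ with $|\arg\kappa|\le5\pi/6$ we have $\sum n|m_n|=O(1/\kappa)$. This sector contains the set $\Re\kappa^3\ge0$.

In case (II), let $\Psi_0$ be the Volterra solution with $e^{-\vartheta}\Psi_0\to(1,\kappa)$ as $t\to-\infty$. It is holomorphic in the connected domain $\Re8\kappa^3>-\varepsilon$. For $0<\arg\kappa<\pi/6$, any solution independent of $\Psi_0$ has $\psi_x/\psi\to-\kappa$ as $t\to-\infty$. By \eqref{herg}, $\Psi_0$ is proportional to $\Psi_-$ there.

In both cases analytic continuation gives $\Psi_0=\mathcal A\Psi_+$, with $\mathcal A$ meromorphic in $\kappa$ and independent of $t$.

\emph{Step 4: large $\kappa$.} In the variables $\frac12(\psi\pm\psi_x/\kappa)$ the matrix of the $t$-system is
\[
4\kappa^3\begin{pmatrix}1&0\\0&-1\end{pmatrix}+\begin{pmatrix}0&q_x+2q\kappa\\ q_x-2q\kappa&0\end{pmatrix}+\frac{q_{xx}-2q^2}{2\kappa}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.
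\]
A substitution of the form $I+O(\kappa^{-2})$ removes the middle term. What remains besides the first term is $O(1/\kappa)$ times an integrable function of $t$, by \eqref{uU} and (I) or (II).

Integrating forward in time, we get $e^{-\vartheta}\psi_0=1+O(1/\kappa)$ for $\Re\kappa^3\ge0$, uniformly in $x$ and $t\ge0$. Letting $t\to+\infty$ gives $\mathcal A=1+O(1/\kappa)$ there, away from the poles of $\Psi_+$. Integrating backward from $t=+\infty$ gives $e^{-\vartheta}\psi_+=1+O(1/\kappa)$ for $\Re\kappa^3\le0$.

Thus $e^{-\vartheta}\psi_+=1+O(1/\kappa)$ in all directions. The distant singularities are removable, and
\[
\psi_+=e^\vartheta\Bigl(1+\sum_{j=1}^n\frac{p_j(x,t)}{\kappa-\kappa_j}\Bigr),\qquad\kappa_j^3>0 .
\]

\emph{Step 5: the determinant.} The residue of $\Psi_+$ at $\kappa_j$ solves \eqref{lax} and is $O(e^{-4\kappa_j^3t})$ as $t\to+\infty$. So it equals $c_j\Psi_+(-\kappa_j)$ with a constant $c_j$. With $\vartheta_j=\vartheta(\kappa_j)$, this reads
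\[
p_j=c_je^{-2\vartheta_j}\Bigl(1-\sum_i\frac{p_i}{\kappa_i+\kappa_j}\Bigr).
\]
The determinant of this linear system is
\[
\Theta=\det\Bigl(\delta_{ij}+\frac{c_ie^{-\vartheta_i-\vartheta_j}}{\kappa_i+\kappa_j}\Bigr),
\]
and it tends to $1$ as $t\to+\infty$. Cramer's rule gives $\sum p_j=-\partial_x\log\Theta$. The $x$-equation at $\kappa=\infty$ gives $q=2\partial_x\sum p_j$.
\end{proof}

\section{The edge of the layer}\label{edge}

Translate $t$ so that $\tau(0)=0$, and absorb the shift $i\pi/\sigma$ into $\Theta$. The meromorphic function $U^0=-6\partial_x^2\log\Theta$ solves
\begin{equation}\label{U0}
U^0_t=U^0_{xxx}-2U^0U^0_x ,
\end{equation}
and $U=U^0$ for $-1\le x\le0$. After dividing $\Theta$ by a power of $t$, we may assume $\Theta(\cdot,0)\not\equiv0$.

Put
\[
\phi=f-1,\qquad F(d)=\max_{[0,d]}(|\phi|+|g|).
\]
Since $[0,L]$ is minimal, $F(d)>0$ for $d>0$. Since $f$ and $g$ are smooth, $F(d)=O(d^\infty)$, meaning $O(d^m)$ for every $m$.

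\subsection{Evolution in $x$}

Let $(f_1,g_1)$ and $(f_2,g_2)$ be the pairs $(f,g)$ and $(1,0)$, in either order.

\begin{lemma}\label{ck}
Let $0<\theta\le1$. Let $\Delta\le1$ be continuous on $[0,d]\times\mathbb C$, with
\begin{equation}\label{cone}
\Delta(x',t')\ge\Delta(x,t)+\theta(x-x')-|t-t'|\qquad(x'\le x).
\end{equation}
Let $Z$ solve \eqref{U} with coefficients $(f_1,g_1)$ on $\{\Delta>0\}$. Assume that $Z$ is holomorphic in $t$ and that $|\partial_x^jZ|\le C_0\Delta^{-2-j}$ for $0\le j\le3$.

Then there are $M$ and $C_1$, independent of $d$, with the following property. For small $d$ and $\rho=F(d)^{1/M}$, equation \eqref{U} with coefficients $(f_2,g_2)$ has a solution $Z+D$ on $\{\Delta>\rho\}$, holomorphic in $t$, such that $D=D_x=D_{xx}=0$ at $x=0$ and
\[
|D|\le C_1F(d)\Delta^{-M}\le C_1 .
\]
\end{lemma}

\begin{proof}
Let $\Gamma(x,x')$ be the Cauchy kernel of $f_2\partial_x^3+g_2\partial_x^2$. With $h=x-x'$ we have $|\Gamma|\le Ch^2$ and $|\Gamma_{x'}|\le Ch$. Put $S=(f_2-f_1)Z_{xxx}+(g_2-g_1)Z_{xx}$. We must solve
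\[
D(x,t)=\int_0^x\bigl[\Gamma\,(D_t-S)-\Gamma_{x'}\,(2ZD+D^2)\bigr](x',t)\,dx' .
\]
We work with continuous functions on $\{\Delta>\rho\}$ that are holomorphic in $t$. The norm is $\|D\|=\sup\Delta^M|D|$, and we stay in the ball $\|D\|\le C_1F(d)$.

Write $\Delta=\Delta(x,t)$. By \eqref{cone} and Cauchy's estimate in the disc $|t'-t|\le\theta h$,
\[
|D_t(x',t)|\le\|D\|\,\Delta^{-M}/(\theta h).
\]
So the term with $D_t$ has norm at most $Cd^2\theta^{-1}\|D\|$.

Next, $\Delta(x',t)\ge\Delta+\theta h$, and
\[
\int_0^\infty\frac{h\,dh}{(\Delta+\theta h)^{M+2}}=\frac{\Delta^{-M}}{\theta^2M(M+1)},\qquad
\int_0^\infty\frac{h^2\,dh}{(\Delta+\theta h)^{5}}=\frac{\Delta^{-2}}{12\theta^3}.
\]
So the term with $ZD$ has norm at most $CC_0\theta^{-2}M^{-2}\|D\|$. For $M\ge2$, the term with $S$ has norm at most $CC_0\theta^{-3}F(d)$. The term with $D^2$ has Lipschitz constant at most $CC_1d^2$.

Take $M$ and $C_1$ large, and then $d$ small. The map is then a contraction of the ball. Its fixed point is smooth by the equation.
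\end{proof}

\subsection{The pole}

\begin{lemma}\label{simple}
Near the origin, $U^0-6(x-X(t))^{-2}$ is holomorphic for some real-analytic function $X$ with $X(0)=0$ and $X'(0)<0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{ck} with $Z=U$, $\theta=1$ and $\Delta=\min(\Re t,1-|t|)-x$. We have $U+D=U^0$. This follows from unique continuation near a real $t\in(\frac14,\frac12)$ with $\Theta(0,t)\ne0$, and then from analyticity in $t$. Taking $d=x$, we find $U^0-U=O(x^\infty)$ in the disc $|t-3x|\le x$ as $x\downarrow0$.

By Lemma \ref{apriori}, $\tau(x)\le-4cx$ for some $c>0$. The function $\Theta^2(U^0-U)$ is therefore holomorphic and $O(x^{-2})$ in the disc $|t-3x|\le(3+2c)x$. By the three circles theorem it is $O(x^\infty)$ for $|t|\le cx$.

Let $n\ge0$ be the order of vanishing of $\Theta(x,0)$ at $x=0$. It is finite, so $(U^0-U)_t(x,0)=O(x^\infty)$. By \eqref{up} and Cauchy's estimate, $U^0_t(x,0)=O(x^{-3})$. On the other hand $U^0(x,0)=6nx^{-2}+O(1)$, and \eqref{U0} gives
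\[
U^0_t(x,0)=144\,n(n-1)x^{-5}+O(x^{-3}).
\]
Hence $n\le1$. The value $n=0$ is excluded by \eqref{low}.

So the zero set of $\Theta$ is locally a graph $x=X(t)$. By \eqref{low}, $X(\tau(x))=x$ for small $x\le0$. Since $\tau$ is decreasing and bi-Lipschitz, $X$ is real and $X'(0)<0$.
\end{proof}

Let $\tau_0=X^{-1}$, so that $\tau_0'\le-c_1<0$ near $0$. Fix $r\le1$ so small that $X$ is univalent near $|t|\le r$ and $|\partial_x^jU^0|\le C_0|t-\tau_0(x)|^{-2-j}$ there, for small $x$ and $j\le3$. The next lemma says that $U$ has almost the same pole as $U^0$.

\begin{lemma}\label{annulus}
There are $M$ and $C$ with the following property. For small $d$, $\rho=F(d)^{1/M}$ and $0\le x\le d$, the function $D=U-U^0$ continues holomorphically in $t$ to
\[
|t-\tau_0(x)|\ge C\rho,\qquad|t|<r/2,
\]
and $|D|\le C\rho^{-2}$ there. On each compact subset of $0<|t|<r/2$, for small $d$, the function $D$ is smooth in $x$, $U^0+D$ solves \eqref{U}, and $D=O(F(d))$.
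\end{lemma}

\begin{proof}
Apply Lemma \ref{ck} with $Z=U^0$, a small $\theta\le c_1/10$ to be fixed below, and
\[
\Delta=\min\Bigl\{r-|t|-\theta x,\ \min_{0\le x'\le x}\bigl(|t-\tau_0(x')|-\theta(x-x')\bigr)\Bigr\}.
\]
Let $\delta$ be the distance from $t$ to the segment $[\tau_0(x),0]$. Since $c_1(x-x')\le|t-\tau_0(x')|+|t-\tau_0(x)|$, we have
\begin{equation}\label{geo}
\Delta\ge\tfrac12\delta-\theta c_1^{-1}|t-\tau_0(x)|\qquad(|t|<r/2).
\end{equation}

By unique continuation, $U^0+D=U$ for real $t$ near $r/3$. For fixed $x$, the set $\{|t|<r/2,\ \Delta>\rho,\ \Re t>\tau(x)\}$ is connected. Indeed, it is a part of a disc with small discs centred on the real axis removed, and one can move vertically away from these. So $U^0+D=U$ on the whole set, and the two functions continue each other. This proves the last assertion of the lemma.

\emph{Claim: $\beta:=\tau(x)-\tau_0(x)\le\rho/\theta$.} Suppose not, and note that $\beta=O(d)$. Put $b=2\sqrt2(1+2/c_1)$ and $t=\tau(x)+\zeta$. Consider the region
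\[
b\theta\beta\le|\zeta|\le\beta,\qquad|\arg\zeta|\le\pi/4 .
\]
In it $|\zeta^2U|\le C$, by \eqref{up}. On its straight sides, \eqref{geo} gives $\Delta\ge\theta\beta>\rho$. Hence, for small $d$, on these sides
\[
|U|\le C_0\beta^{-2}+C_1\le2C_0\beta^{-2}.
\]

Put $\omega=\zeta/(\sqrt\theta\,\beta)$ and $T=\zeta^2U\,\omega(1+\omega)^{-2}$. For $\Re\omega>0$ we have $|\omega(1+\omega)^{-2}|\le\min(|\omega|,|\omega|^{-1})$. So $|T|\le C\sqrt\theta$ on both arcs and on both sides, with $C$ independent of $\theta$. But \eqref{low} gives $T\ge(c-\theta\beta^2)/4$ at the point $\omega=1$, which is interior for small $\theta$. For a small fixed $\theta$ this contradicts the maximum principle. The claim follows.

Now let $|t-\tau_0(x)|\ge5\rho/\theta$. If $|\arg(t-\tau_0(x))|\le\pi/4$, the claim gives $\Re t-\tau(x)\ge\frac12|t-\tau_0(x)|$, and \eqref{up} applies. Otherwise $\delta\ge|t-\tau_0(x)|/\sqrt2$. Then \eqref{geo} gives $\Delta\ge\frac14|t-\tau_0(x)|>\rho$, and $|D|\le C_1$.
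\end{proof}

\subsection{The Painlev\'e test; end of the proof}

Consider smooth functions $E$ on $(-\infty,d_0]$ that vanish for $x\le0$, where $d_0$ is small and fixed. Put $\|E\|_d=\sup_{x\le d}|E|$. Call $E$ \emph{negligible} if $\|E\|_d=O(F(d)^{2-\epsilon})$ as $d\to0$, for every $\epsilon>0$. We write $\equiv$ for equality up to negligible terms.

The Landau--Kolmogorov inequality on a half-line gives
\begin{equation}\label{LK}
\|E^{(j)}\|_d\le C_m\|E\|_d^{1-j/m}\,\|E^{(m)}\|_{d_0}^{j/m}\qquad(j<m).
\end{equation}
Since $m$ is arbitrary, derivatives of negligible functions are negligible. So are their products with smooth functions. We shall prove that $\phi$ and $g$ are negligible.

\subsubsection{Reduction to a formal series}

For fixed $x$, use $y=x-X(t)$ as a coordinate in the $t$-plane. Take the Laurent coefficients of $D$ on a small fixed circle $|y|=r_1$. Near this circle
\begin{equation}\label{lin}
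D_t-D_{xxx}+2(U^0D)_x=S+\bigl(\phi D_{xxx}+gD_{xx}-2DD_x\bigr),
\end{equation}
where $S=\phi U^0_{xxx}+gU^0_{xx}$. By Lemma \ref{annulus} and \eqref{LK}, all $x$-derivatives of $D$ are $O(F(d)^{1-\epsilon})$ there. So the Laurent coefficients of the term in parentheses are negligible.

Let $h(x,y)$ be smooth, and holomorphic in $|y|\le r_1$. Shrinking the contour to a radius comparable with $\rho$, we get
\[
\oint y^{j}h\,D\,dy=O(\rho^{j-1})=O(F(d)^2)\qquad\text{for }j\ge2M+1 .
\]
Thus, up to negligible terms, $D$ has a finite principal part, and the products in \eqref{lin} may be computed as products of formal Laurent series.

Finally, put $\xi=X(t)$, substitute $x=\xi+y$, and expand each coefficient in its formal Taylor series in $y$. For series with finite principal part, each new coefficient is a finite sum. This operation respects products. It turns $\partial_x$ into $\partial_y$, and $\partial_t$ into $w(\xi)(\partial_\xi-\partial_y)$, where $w(X(t))=X'(t)$. A dot will denote $w\,\partial_\xi$.

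\subsubsection{The two resonances}

Equation \eqref{U0} at the orders $y^{-3}$, $y^{-2}$ and $y^2$ gives
\[
U^0=6y^{-2}+\tfrac12w+\sum_{i\ge2}u_i(\xi)y^i,\qquad\dot u_2=24u_5 .
\]
Write $D=\sum D_j(\xi)y^j$ and $S=\sum S_j(\xi)y^j$. The coefficient of $y^{j-3}$ in \eqref{lin} is
\begin{equation}\label{rec}
-(j+3)(j-2)(j-4)D_j+\dot D_{j-3}+2(j-2)\sum_{i\ge2}u_iD_{j-2-i}\equiv S_{j-3}.
\end{equation}
Since $U^0_{xx}=36y^{-4}+O(1)$ and $U^0_{xxx}=-144y^{-5}+O(1)$, we have $S_j=0$ for $j<-5$, and
\begin{gather*}
S_{-5}=-144\phi,\qquad S_{-4}=-144\phi'+36g,\qquad S_{-3}=-72\phi''+36g',\\
S_{-2}=-24\phi'''+18g'',\qquad S_{-1}=-6\phi^{(4)}+6g''',\\
S_1=-\tfrac15\phi^{(6)}+\tfrac3{10}g^{(5)}+24u_4\phi+6u_3(\phi'+g)+2u_2g' .
\end{gather*}

Starting from the lowest index, \eqref{rec} gives $D_j\equiv0$ for $j<-3$. It leaves $D_{-3}$ free, and then gives
\begin{gather*}
D_{-2}\equiv6\phi,\qquad D_{-1}\equiv\tfrac{24}5\phi'-\tfrac65g,\qquad D_0\equiv3\phi''-\tfrac32g'+\tfrac1{24}\dot D_{-3},\\
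D_1\equiv2\phi'''-\tfrac32g''+\tfrac12w\phi'-\tfrac16u_2D_{-3}.
\end{gather*}
At $j=2$, equation \eqref{rec} is the condition $\dot D_{-1}\equiv S_{-1}$, that is,
\begin{equation}\label{P1}
g'''-\phi^{(4)}\equiv\tfrac15w\,(4\phi''-g').
\end{equation}
At $j=4$ it is the condition
\[
\dot D_1+4(u_2D_0+u_3D_{-1}+u_4D_{-2}+u_5D_{-3})\equiv S_1 .
\]
Here the terms with $D_{-3}$ add up to $(4u_5-\frac16\dot u_2)D_{-3}=0$. What remains is
\begin{equation}\label{P2}
3g^{(5)}-2\phi^{(6)}\equiv\sum_{i\le4}\alpha_i\phi^{(i)}+\sum_{i\le3}\beta_ig^{(i)},
\end{equation}
with smooth coefficients $\alpha_i(\xi)$, $\beta_i(\xi)$.

Differentiate \eqref{P1} twice. The result and \eqref{P2} can be solved for $\phi^{(6)}$ and $g^{(5)}$. So the vector $(\phi,\dots,\phi^{(5)},g,\dots,g^{(4)})$ solves a linear system of ordinary differential equations with a negligible source, and it vanishes at $0$. By Gronwall's inequality, $\phi$ and $g$ are negligible.

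In particular $F(d)\le CF(d)^{3/2}$ for small $d$. This is impossible, because $F(d)$ is positive and tends to zero. Theorem \ref{main} is proved. \qed

\section{Mass and refraction coefficient}

\subsection{The reflected wave has negative mass}

\begin{proposition}\label{mass}
In the setting of Theorem \ref{main}, assume that $\sup_{t\ge0}\|u\|_{H^1}<\infty$. Then there is a smooth nondecreasing function $\chi$, equal to $0$ for $x\le1$ and to $1$ for large $x$, such that
\[
\limsup_{t\to+\infty}\int\chi(x/t^{1/3})\,u(x,t)\,dx<0 .
\]
\end{proposition}

\begin{proof}
For $\ell\ge L+1$ and $\omega=\chi_0(x/\ell-1)$,
\[
\frac d{dt}\int\omega u^2dx=\int\Bigl[\omega'\bigl(3\gamma_+u_x^2-\tfrac43u^3\bigr)-\gamma_+\omega'''u^2\Bigr]dx\le\frac C\ell .
\]
Integrating over $[0,t]$ with $\ell=Vt/2$, we get $\int_{Vt}^\infty u^2dx\le2C/V+o(1)$. By Theorem \ref{main}, we can therefore fix $V$ so that $\int_t^{Vt}u^2dx\ge c>0$ for large $t$.

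Let $\chi'$ be the fourth power of a smooth function with compact support in $(1,\infty)$ that does not vanish on $[2,4V]$. Then $(\chi''')^2\le C\chi'$, and for large $\ell$
\begin{align*}
\frac d{dt}\int\chi(x/\ell)u\,dx&=-\frac1\ell\int\chi'(x/\ell)u^2dx-\frac{\gamma_+}{\ell^3}\int\chi'''(x/\ell)u\,dx\\
&\le-\frac1{2\ell}\int\chi'(x/\ell)u^2dx+\frac C{\ell^4}.
\end{align*}
Take $\ell=T^{1/3}$ and integrate over $0\le t\le T$. The initial value and the last term contribute $o(1)$. The times $2\ell\le t\le4\ell$ contribute at most $-c'$, with $c'>0$ independent of $T$.
\end{proof}

\subsection{Refraction coefficient}

Keep the assumptions of Proposition \ref{mass}, with $g=f'$ and $u$ of type (I). The total mass $12\gamma_+a$ is then conserved. Suppose, as in \cite{S1}, that the mass which is not reflected belongs to $N$ solitons with parameters $a_1\ge\dots\ge a_N$:
\[
\int\bigl(1-\chi(x/t^{1/3})\bigr)u\,dx\longrightarrow12\gamma_-(a_1+\dots+a_N).
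\]
Put $y_j=ka_j/a$, so that $R=y_1^2/k$. Proposition \ref{mass} gives
\begin{equation}\label{new}
y_1+\dots+y_N>1,\qquad\text{hence}\qquad R>\frac1{N^2k}.
\end{equation}
The equality $y_1+y_2=1$, from which \eqref{old} is derived, is thus never exact.

For $N=2$ and $\frac14<k\le1$, the bound \eqref{new} is numerically smaller than \eqref{old}. But it takes the reflected wave into account, and it holds for every $k$ and every profile.

\subsection{Example. A transparent periodic medium}

Let $f$ be a nonconstant periodic solution of $f''=8(1-\sqrt f)$ near the centre $f=1$, and let $g=\frac32f'$. Then
\[
u=6\sech^2\Bigl(\int_0^xf^{-1/2}dx'+4t\Bigr)
\]
solves \eqref{eq} exactly.

To check this, put $b=f^{-1/2}$, and let $s$ stand for $\sech^2$, so that $s'''=(4-12s)s'$. The terms with $s''$ cancel because $gb^2+3fbb'=0$. The terms with $ss'$ cancel because $fb^2=1$. The terms with $s'$ require $4=4b+gb'+fb''$, and the right side equals $b(4-\frac12f'')$. This is the equation for $f$.

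So Theorem \ref{main} fails for inhomogeneities of infinite extent. To first order in $\phi$, this example satisfies \eqref{P1} with $w=-4$.

\subsection{Discussion}

The profiles computed in \cite{S1} are constant outside a finite interval only to numerical accuracy, so a comparison is illustrative. In Example 1 there, $k=\frac1{12}$ and $N=2$. The bound \eqref{old} does not apply, while \eqref{new} gives $R>3$; the reported value is $18.5/6\approx3.1$.

In Example 3 there, $k=3$ and $a_1\approx0.44$. Once the factor $\gamma_-$ is kept in the arithmetic, the reflected mass is $12-12\cdot3\cdot0.44\approx-3.8$. Its sign agrees with Proposition \ref{mass}.

Theorem \ref{main} excludes reflectionless solutions. It does not assert that every solution is global, and we do not construct solutions of type (II); for local well-posedness of \eqref{eq} see \cite{MTZ}. The theorem gives no numerical value for the lower limit in \eqref{refl}, so the reflected wave may well be too small to see. The proof uses the smoothness of the barrier and its compact support.

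\section*{Conclusion}

No smooth barrier of finite width transmits a KdV soliton without reflection, whatever its dispersion, its dissipation and the amplitude of the soliton. A passed soliton or bi-soliton is always accompanied by a wave travelling back. For solutions bounded in $H^1$ this wave has negative mass, so a mass-conserving border transmits more mass than it receives.

\end{document}
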